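\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P_h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\scri}{\mathcal I^+}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Cauchy-characteristic matching:\\
a convergent algorithm for the full Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fully discrete Cauchy-characteristic matching algorithm for
the nonlinear vacuum Einstein equations and prove that it is stable and
convergent. The interior may contain excised black holes, and the exterior is
marched along outgoing null cones to null infinity. No symmetry, weak field or
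large matching radius is assumed. With polynomials of degree $p\ge3$ on a grid
of spacing $h$, the waveform has error $O(h^{p+1/2})$ and is obtained in
$O(h^{-4}\log h^{-1})$ operations. On a fixed time interval, a smooth waveform
can therefore be computed to accuracy $\varepsilon$ at cost
$O(\varepsilon^{-\eta})$ for any $\eta>0$.
\end{abstract}

\section{Preamble}

Gravitational waves are generated in a small region of strong field and are
defined at null infinity. In 1998 Bishop, Gomez, Lehner, Szilagyi, Winicour
and Isaacson~\cite{B98} described how a single computation could cover both,
by joining a Cauchy evolution to a characteristic one. They argued that at
high accuracy this is much cheaper than extracting the waves perturbatively.

Their argument takes as its premise that the joined computation converges at
the order of its parts. Codes for three-dimensional matching now exist, but
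the premise has been questioned and, to our knowledge, has not been proved
for Einstein's equations. In this paper we give an algorithm for which it is
a theorem, at arbitrarily high order.

\section{Introduction}

Cauchy-characteristic matching (CCM) uses spacelike slices inside a timelike
world-tube $\Gamma$ and outgoing null cones outside it. Its history is
reviewed in~\cite{Win}. Ma et al.~\cite{Ma} implemented it in three dimensions
for the physical degrees of freedom, by passing the Weyl scalar $\Psi_0$
inward. Zengino\u{g}lu, N\"utzi and Bernuzzi~\cite{ZNB} report simulations in
which the exterior is hyperboloidal instead.

The theory is less complete. The usual Bondi-like systems are only weakly
hyperbolic~\cite{GHZ}. From model problems, Giannakopoulos et al.~\cite{GBHPZ}
concluded that CCM, as usually formulated, converges at best at reduced order
and may be unstable. Gundlach~\cite{Gun} found a symmetric hyperbolic form of
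the Bondi equations linearized about Schwarzschild. Santos~\cite{San} extended
it to the nonlinear equations and proved local existence. These two results
concern the continuum exterior problem, at finite radius and with given
world-tube data. Convergence has been proved for a discretization of the
spherically symmetric Einstein-scalar equations~\cite{DR}.

The difficulty in the coupled problem is that each region must supply boundary
data in a norm that the other can use. We arrange this by evolving the Weyl
tensor on both sides. The algorithm has three modules:

\begin{itemize}
\item The extraction module passes the frame and the connection outward. It
is algebraic, and uses only quantities whose boundary values the interior
energy controls.
\item The injection module lets the Weyl tensor cross $\Gamma$ as it would
cross any cell face. The remaining interior boundary conditions follow from a
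choice of gauge.
\item The evolution module is a space-time discontinuous Galerkin scheme,
solved by marching outward along each null slab.
\end{itemize}

Several ingredients are borrowed. The Bianchi identities were put in symmetric
hyperbolic form by Friedrich~\cite{F81,F96}; see also~\cite{ACY}. The exterior
gauge is a version of that of Newman and Unti~\cite{NU}, and related symmetric
hyperbolic systems appear in~\cite{F81,Rip,ZHV}. The use of an outward tilted
timelike vector, with a triangular hierarchy of boundary conditions, is due to
Kreiss, Reula, Sarbach and Winicour~\cite{KRSW}. The linear error analysis
follows~\cite{JNP,JP}, with weighted test functions as in~\cite{AM}, and the
passage to nonlinear equations follows Keller~\cite{Kel}. The exterior grid
adapts the null parallelogram algorithm~\cite{GWI} and the causal grids
of~\cite{FR}. What is new is the coupled formulation, together with the proof
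of its discrete stability, convergence and cost.

\section{Advantages of the algorithm}

\subsection{Error estimate}

We consider a vacuum spacetime over a time interval $[0,T]$. We suppose that
it is smooth up to future null infinity $\scri$, and that the outgoing rays
from $\Gamma$ reach $\scri$ without caustics. Such a solution, with the gauge
conditions specified in Sec.~\ref{sec:extr}, will be called \emph{regular}.
We write $\bar U$ for the collection of its field variables on the
compactified domain $\cM$.

The input to the algorithm is the initial data, on a slice inside $\Gamma$ and
a cone outside it, and two sets of gauge functions. Its unknown lies in a
space $\cP$ of piecewise polynomials of degree $p$, and its equations are
written $\cN(U)=0$. The grid has spacing $h$ and two fixed parameters: a slope
$\kappa$ and a Courant number $\mu$. Let $\|\cdot\|$ be the norm of $L^2(\cM)$
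and $\Pi_h$ the orthogonal projection onto $\cP$. Set
\[
 \cB=\{U\in\cP:\ \|U-\Pi_h\bar U\|\le h^{13/4}\}.
\]
The norm $\tn{\cdot}$, defined in Sec.~\ref{sec:energy}, dominates
$\|\cdot\|$. It also dominates the $L^2(\scri)$ norms of the waveform
$\lim r\Psi_4$ and of the variables that give the geometry of $\scri$.

\begin{theorem}
Let $\bar U$ be a regular solution and let $p\ge3$. Fix $\kappa$ sufficiently
small, and then $\mu$ sufficiently small. There are constants $C$ and $h_0$
such that the following hold for $h\le h_0$.
\begin{enumerate}
\item[(i)] For all $U,U'\in\cB$,
$\ \tn{U-U'}\le C\|\cN(U)-\cN(U')\|$.
\item[(ii)] The discrete equations have exactly one solution $U_h$ in $\cB$,
and
\begin{equation}\label{eq:err}
 \tn{U_h-\bar U}\le Ch^{p+1/2}.
\end{equation}
\item[(iii)] The marching procedure of Sec.~\ref{sec:march} computes an
approximation satisfying \eqref{eq:err} in at most $Ch^{-4}\log h^{-1}$
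operations.
\end{enumerate}
\end{theorem}

An operation is an arithmetic operation, or one evaluation of a coefficient
or of the data. The constants depend on $\bar U$, $T$, $p$ and the grid
parameters.

Part (i) says that no power of $h$ is lost through the matching. The order
$p+\frac12$ is the standard one for this discretization of a single symmetric
hyperbolic system on a general grid.

\subsection{Computational efficiency}

Setting the right side of \eqref{eq:err} equal to a target error
$\varepsilon$ gives the cost
\begin{equation}\label{eq:cost}
 A_{CCM}\le C\,\varepsilon^{-8/(2p+1)}\log\varepsilon^{-1}.
\end{equation}
The estimate in~\cite{B98}, which assumed second order convergence, was
$A_{CCM}\propto\varepsilon^{-2}$. The exponent in \eqref{eq:cost} is $8/7$
for $p=3$, and it tends to zero as $p$ grows.

For second order perturbative waveform extraction (WE), Ref.~\cite{B98}
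estimated $A_{WE}\propto\varepsilon^{-7/2}$. Relative to that estimate, the
ratio $A_{CCM}/A_{WE}$ improves from $O(\varepsilon^{3/2})$ to
$O(\varepsilon^{7/2-\eta})$ for any $\eta>0$. If WE is given the same order of
accuracy as our scheme, the cost model of~\cite{B98} leaves a ratio
$O(\varepsilon^{3/2}\log\varepsilon^{-1})$. We take the estimates for WE
from~\cite{B98} and do not prove them.

\section{Extraction}\label{sec:extr}

We derive the equations on the two sides of the world-tube, and then the data
that pass outward. All equations in this section and the next are identities
satisfied by the exact solution.

\subsection{Parametrization of the world-tube}

The computational coordinates are $(t,z)$ with $z\in\mathbb R^3$. Put
$\rho=|z|$ and $y=z/\rho$. The domain $\cM$ is $0\le t\le T$, $\rho\le2$, with
finitely many disjoint balls in $\rho<1$ removed. These \emph{holes} may be
absent. The \emph{interior} is $\rho\le1$, the world-tube $\Gamma$ is
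$\rho=1$, and the \emph{exterior} is $1\le\rho\le2$.

The signature is $(-+++)$. We call a covector $\xi$ \emph{forward} if
$\xi(X)\ge0$ for all future causal vectors $X\neq0$, and \emph{strictly
forward} if the inequality is always strict. In the interior we require:

\begin{itemize}
\item[(H)] The world-tube is timelike. The covector $dt$ and the outward
conormal of $\cM$ at each hole are strictly forward. A prescribed smooth
vector field $Z$ is future timelike, with $Z(\rho)>0$ on $\Gamma$.
\end{itemize}

The condition at the holes is the usual one for black hole excision. Let
$\Lambda_{\alpha\beta\nu}=g(\partial_\alpha,\nabla_\nu\partial_\beta)$ be the
Christoffel symbols. The gauge conditions are
\begin{equation}\label{eq:gauge}
 g^{\beta\nu}\Lambda_{\alpha\beta\nu}=F_\alpha\ \ \text{in the interior},
 \qquad g_{\alpha\nu}Z^\nu=\zeta_\alpha\ \ \text{on }\Gamma,
\end{equation}
where $F$ and $\zeta$ are given smooth functions of the coordinates. Every
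coordinate system satisfies \eqref{eq:gauge} for some $F$ and $\zeta$. We show
in Sec.~\ref{sec:free} that these functions can be chosen freely.

We also need an orthonormal frame $e_a$ that is a smooth pointwise function of
$(z,g)$. Let $e_0$ be the future unit normal to the slices. Start from the
triad whose components are the inverse positive square root of the spatial
metric. The outward unit normal to the sphere $\rho=\mathrm{const}$ has triad
components $s$ with $s\cdot y>0$. Rotate the triad by the smallest rotation
taking $y$ to $s$, and switch this rotation off away from $\Gamma$ by a cutoff.
On $\Gamma$ the vectors
\[
 l=e_0+y^ie_i,\qquad n=e_0-y^ie_i
\]
are then the outgoing and ingoing null normals to the cuts $t=\mathrm{const}$.

\subsection{Geometry inside the world-tube}

The interior unknowns are $g_{\alpha\beta}$, $\Lambda_{\alpha\beta\nu}$ and the
Weyl tensor $W$. No index symmetry is imposed on the numerical $\Lambda$.

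\subsubsection{The metric}
The first equation is
\begin{equation}\label{eq:g}
 Z^\nu\partial_\nu g_{\alpha\beta}
 =Z^\nu(\Lambda_{\alpha\beta\nu}+\Lambda_{\beta\alpha\nu}).
\end{equation}
Wherever a derivative of $g$ occurs in a coefficient, we replace
$\partial_\nu g_{\alpha\beta}$ by
$\Lambda_{\alpha\beta\nu}+\Lambda_{\beta\alpha\nu}$. In particular, the
connection forms of the frame $e_a$ are functions of $(z,g,\Lambda)$.

\subsubsection{The Christoffel symbols}
In vacuum the Riemann tensor equals $W$, so
\[
 \partial_\sigma\Lambda_{\alpha\beta\nu}-\partial_\nu\Lambda_{\alpha\beta\sigma}
 =J_{\alpha\beta\sigma\nu}:=W_{\alpha\beta\sigma\nu}
 +\Lambda_{\delta\alpha\sigma}\Lambda^\delta{}_{\beta\nu}
 -\Lambda_{\delta\alpha\nu}\Lambda^\delta{}_{\beta\sigma}.
\]
Differentiate the first gauge condition and use
$\Lambda_{\alpha\beta\nu}=\Lambda_{\alpha\nu\beta}$. This gives
\[
 g^{\sigma\nu}\partial_\sigma\Lambda_{\alpha\beta\nu}
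 =H_{\alpha\beta}:=\partial_\beta F_\alpha
 +2\Lambda^{\sigma\nu}{}_\beta\Lambda_{\alpha\sigma\nu}
 +g^{\sigma\nu}J_{\alpha\nu\sigma\beta}.
\]
For each pair $(\alpha,\beta)$ we thus know the curl and the divergence of a
one-form $\Lambda_\nu$. We evolve the combination
\begin{equation}\label{eq:Lam}
 \left(Z^\sigma g^{\mu\nu}-g^{\mu\sigma}Z^\nu-Z^\mu g^{\sigma\nu}\right)
 \partial_\sigma\Lambda_{\alpha\beta\nu}
 =g^{\mu\nu}Z^\sigma J_{\alpha\beta\sigma\nu}-Z^\mu H_{\alpha\beta}.
\end{equation}
The matrices are symmetric in $(\mu,\nu)$ and do not act on $(\alpha,\beta)$.
Contracted with a covector $\xi_\sigma$, they give the quadratic form
\begin{equation}\label{eq:form}
 \xi(Z)\,g^{-1}(\Lambda,\Lambda)-2\Lambda(Z)\,g^{-1}(\Lambda,\xi).
\end{equation}
This is twice the stress tensor
$\Lambda\otimes\Lambda-\frac12 g\,g^{-1}(\Lambda,\Lambda)$ evaluated on $Z$ and
$-\xi^\sharp$. By the dominant energy property it is nonnegative for forward
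$\xi$, and positive definite for strictly forward $\xi$.

\subsubsection{The Weyl tensor}
Represent $W$ by the trace-free symmetric matrix $\psi=E+iB$ of its electric
and magnetic parts in the frame $e_a$. With the appropriate sign convention
for $B$, the Bianchi identity implies~\cite{F96}
\begin{equation}\label{eq:psi}
 \sqrt{|g|}\;\sigma^a\nabla_a\psi=0,\qquad \sigma^0=I,\quad
 (\sigma^k\psi)_{ij}=i\epsilon_{kl(i}\psi_{j)l}.
\end{equation}
Here $\nabla_a\psi$ represents $\nabla_{e_a}W$. It is $e_a(\psi)$ plus a term
linear in $\psi$ and in the connection.

The matrices $\sigma^a$ are Hermitian, and we regard them as real symmetric.
For a unit vector $y$, the eigenvalues of $y_k\sigma^k$ are
$-1,-\frac12,0,\frac12,1$. The corresponding components of $\psi$ are
$\Psi_0,\dots,\Psi_4$, up to constant factors and complex conjugation. Hence
$\sigma^a\xi(e_a)$ is nonnegative for forward $\xi$, and positive definite for
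strictly forward $\xi$.

\subsection{Null coordinates and the conformal frame}

From each point $(t,y)$ of $\Gamma$ follow the geodesic with tangent $l$. Keep
$t$ and $y$ constant along it, and let $r$ be its affine parameter, with $r=1$
on $\Gamma$. Thus $t$ is the retarded time in the exterior. Set
\[
 \Omega=1/r=2-\rho ,
\]
so that $\scri$ is $\rho=2$. Transport $e_a$ parallelly along the rays. Then
$l=e_0+y^ie_i=\partial_r$ throughout, and we keep the definition of $n$.

Let $\theta$ be the dual coframe and $\omega$ the connection form, so that
$\omega(\partial_r)=0$. Let $Y$ be one of the four vector fields $\partial_t$
and $(\delta_{ij}-y_iy_j)\partial/\partial y_j$, all of which commute with
$\partial_r$. In frame components, define
\begin{equation}\label{eq:Q}
 Q(Y)=\theta(Y)-r\nabla_Yl,\qquad Q(\partial_r)=0 .
\end{equation}
The components of $\nabla_Yl$ depend only on $y$ and $\omega$. We take
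$V=(\omega(Y),Q(Y))$ as unknowns. The one-forms are recovered from them as
$V_0\,dt+V_i\,dy^i$.

The structure equations give $\partial_r\theta(Y)=\nabla_Yl$ and
$\partial_r\omega(Y)=W(l,Y)$, where $W(l,Y)$ is the curvature endomorphism.
Since $\partial_r=\Omega^2\partial_\rho$, we obtain
\begin{equation}\label{eq:V}
 \partial_\rho\,\omega(Y)=\Omega^{-2}W(l,Y),\qquad
 \partial_\rho\,Q(Y)=-\Omega^{-3}W(l,Y)\,l .
\end{equation}
We must show that these equations and the Bianchi identity are regular at
$\Omega=0$.

\subsubsection{The conformal connection}
Complete $l,n$ to a null frame by unit vectors $m_A$, $A=1,2$, whose
components in the frame $e_a$ depend only on $y$. This local choice drops out
of the final equations. Write
\[
 \nabla l=\beta\,l+P^Am_A,\quad \nabla n=-\beta\,n+N^Am_A,\quad
 \nabla m_A=\tfrac12N_A\,l+\tfrac12P_A\,n+\alpha^B{}_A\,m_B .
\]
The one-forms $\beta,P,N,\alpha$ are functions of $y$ and $\omega$.

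The metric $\hat g=\Omega^2g$ has the null frame $\hat l=\Omega^{-2}l
=\partial_\rho$, $\hat n=n$, $\hat m_A=\Omega^{-1}m_A$. By \eqref{eq:Q}, its
dual coframe is
\begin{equation}\label{eq:cof}
 \hat\theta^l=d\rho+\Omega\beta+\Omega^2Q^l,\qquad
 \hat\theta^n=Q^n,\qquad \hat\theta^A=P^A+\Omega Q^A .
\end{equation}
The physical coframe satisfies
\begin{gather*}
 d\theta^l=-\beta\wedge\theta^l-\tfrac12N_A\wedge\theta^A,\qquad
 d\theta^n=\beta\wedge\theta^n-\tfrac12P_A\wedge\theta^A,\\
 d\theta^A=-P^A\wedge\theta^l-N^A\wedge\theta^n-\alpha^A{}_B\wedge\theta^B .
\end{gather*}
Rescale these equations, and substitute $P^A=\hat\theta^A-\Omega Q^A$ and
$d\Omega=-\hat\theta^l+\Omega\beta+\Omega^2Q^l$. All negative powers of
$\Omega$ cancel, leaving
\begin{align}
 d\hat\theta^l&=(\beta+2\Omega Q^l)\wedge\hat\theta^l
   -\tfrac12\Omega N_A\wedge\hat\theta^A,\nonumber\\
 d\hat\theta^n&=\beta\wedge\hat\theta^n+\tfrac12Q_A\wedge\hat\theta^A,
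   \label{eq:str}\\
 d\hat\theta^A&=(\beta+\Omega Q^l)\wedge\hat\theta^A+Q^A\wedge\hat\theta^l
   -\Omega N^A\wedge\hat\theta^n-\alpha^A{}_B\wedge\hat\theta^B.\nonumber
\end{align}
By the Koszul formula, the connection of $\hat g$ is therefore a smooth
function of $(z,V)$, up to and including $\Omega=0$, wherever \eqref{eq:cof}
is a coframe.

\subsubsection{The rescaled Weyl tensor}
With all indices down, the tensor $\Omega W$ satisfies the Bianchi identity
for $\hat g$~\cite{Pen,F81}. In the exterior, let $\psi$ represent $\Omega W$
in the orthonormal frame $\hat e_a$ that is related to
$(\hat l,\hat n,\hat m_A)$ as $e_a$ is to $(l,n,m_A)$. Then $\psi$ obeys
\eqref{eq:psi} with $\hat g$ and $\hat e_a$ in place of $g$ and $e_a$. This
equation has smooth coefficients.

A component of $W$ with $j_l$ arguments $l$ and $j_n$ arguments $n$ equals
$\Omega^{3+j_l-j_n}$ times the corresponding component of $\psi$. In
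particular, the $\Psi_4$ component of $\psi$ is $r\Psi_4$. Now
\[
 W(l,Y)=\hat\theta^n(Y)\,W(l,n)+\Omega^{-1}\hat\theta^A(Y)\,W(l,m_A).
\]
The last two arguments of $W$ contain at most one $n$. So $W(l,n)$ carries a
factor $\Omega^2$, and $W(l,m_A)$ a factor $\Omega^3$. When these
endomorphisms act on $l$, each gains one more factor of $\Omega$. The right
sides of \eqref{eq:V} are thus smooth functions of $(z,V,\psi)$.

\subsection{Data for starting up the null code at the world-tube}

On $\Gamma$ the two frames coincide, and the vectors $Y$ are tangent to
$\Gamma$. Hence $\theta(Y)$ and $\omega(Y)$ are determined by the interior
variables. With \eqref{eq:Q} at $r=1$, this defines a smooth function
$V_\Gamma$ such that
\begin{equation}\label{eq:extr}
 V=V_\Gamma(z,g,\Lambda)\quad\text{on }\Gamma .
\end{equation}
This is the whole extraction module. It involves neither derivatives of the
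unknowns nor the Weyl tensor.

We can now define a \emph{regular solution}. It is a vacuum spacetime
satisfying (H) and \eqref{eq:gauge}, for which $(g,\Lambda,\psi)$ are smooth
on the closed interior, $(V,\psi)$ are smooth on the closed exterior, and
\eqref{eq:cof} is a coframe everywhere on the latter. Smoothness of $\psi$ at
$\Omega=0$ is Penrose's peeling property~\cite{Pen}. The coframe condition is
the absence of caustics.

In each region the equations have the form
\begin{equation}\label{eq:sys}
 \cA^\mu(U)\,\partial_\mu U=f(U),
\end{equation}
with smooth, symmetric, block diagonal matrices. We suppress the dependence on
$(t,z)$ and write $\cA_\xi=\cA^\mu\xi_\mu$. The blocks for $g$ and $V$ are
transport along the future causal vectors $Z$ and $\hat l$. So, in every
block, $\cA_\xi\ge0$ for forward $\xi$ and $\cA_\xi>0$ for strictly forward
$\xi$. In the exterior these terms refer to $\hat g$.

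The form $\hat\theta^n=-\frac12g(l,\cdot)$ is constant along the rays. On
$\Gamma$ it annihilates the cuts, and it is positive on $\partial_t$ because
$\Gamma$ is timelike. Hence it is a positive multiple of $dt$, and $dt$ is
null and forward in the exterior. On $\scri$, $d\rho=\hat\theta^l$ is also
forward. There $\cA_{d\rho}$ is the identity on $V$, and a positive multiple
of $I+y_k\sigma^k$ on $\psi$. It is therefore positive on $\Psi_4$.

Finally, $\hat g^{-1}(dt,d\rho)<0$ because $\hat l(\rho)=1$. By compactness,
for small $\kappa>0$ the function
\[
 \tau=t+\kappa\max(\rho-1,0)
\]
has strictly forward differential in both regions. We fix such a $\kappa$,
with $T/\kappa$ an integer.

\section{Injection}

It remains to supply the fields that enter the interior through $\Gamma$.
Equation \eqref{eq:g} needs no data, since $Z$ points outward.

\subsection{The Weyl tensor}

On $\Gamma$ we have $\Omega=1$ and $\hat e_a=e_a$. The matching condition is
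therefore
\begin{equation}\label{eq:inj}
 \psi_{\rm interior}=\psi_{\rm exterior}\quad\text{on }\Gamma .
\end{equation}
The flux matrix $\sqrt{|g|}\,\sigma^ae_a(\rho)$ is also continuous there.
Indeed, $\sqrt{|g|}\,e_a(\rho)$ is the coefficient of the three-form
$\iota_{e_a}\mathrm{vol}$ restricted to $\Gamma$, and both sides induce the
same coordinates $(t,y)$ on $\Gamma$.

\subsection{The Christoffel symbols}

For each $(\alpha,\beta)$, the incoming field of \eqref{eq:Lam} is
$\Lambda(Z)$. Write
$\Lambda(X,Y;Z)=\Lambda_{\alpha\beta\nu}X^\alpha Y^\beta Z^\nu$.
Differentiating the second gauge condition along any $Y$ tangent to $\Gamma$
gives
\[
 \Lambda(X,Y;Z)+\Lambda(Z,Y;X)=b(X,Y)
 :=X^\alpha Y^\beta(\partial_\beta\zeta_\alpha-g_{\alpha\nu}\partial_\beta Z^\nu).
\]
Next decompose
$g^{\beta\nu}=cZ^\beta Z^\nu+2Z^{(\beta}c^{\nu)}+c^{\beta\nu}$, with $c^\nu$
and $c^{\beta\nu}$ tangent to $\Gamma$. Here
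$c=g^{-1}(d\rho,d\rho)/Z(\rho)^2$ is positive. Using the first gauge
condition as well, we find
\begin{equation}\label{eq:bc}
 \Lambda_{\alpha\beta\nu}Z^\nu=q_{\alpha\beta}\quad\text{on }\Gamma,
\end{equation}
where the bilinear form $q$ is defined by
\begin{align*}
 q(Z,Y)&=\tfrac12\,b(Z,Y), && Y\in T\Gamma,\\
 q(X,Y)&=b(X,Y)-\Lambda(Z,Y;X), && X,Y\in T\Gamma,\\
 q(X,Z)&=c^{-1}X^\alpha\left(F_\alpha-2\Lambda_{\alpha\beta\nu}c^\beta Z^\nu
   -\Lambda_{\alpha\beta\nu}c^{\beta\nu}\right), && X\text{ arbitrary}.
\end{align*}
The splitting $\mathbb RZ\oplus T\Gamma$ divides the index pairs
$(\alpha,\beta)$ into these three classes. Let $\Pi_1,\Pi_2,\Pi_3$ be the
corresponding projections, which do not depend on the unknowns. The key
property is that $q$ is triangular:
\begin{equation}\label{eq:tri}
 \Pi_jq\ \text{depends only on $g$ and on the $\Pi_i\Lambda$ with } i<j .
\end{equation}

We shall impose \eqref{eq:bc} by a penalty in the direction
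\[
 \pi^\mu=g^{\mu\nu}\partial_\nu\rho+Z(\rho)Z^\mu/|g(Z,Z)| .
\]
By \eqref{eq:form}, for any one-form $\Lambda$,
\begin{equation}\label{eq:pos}
 \tfrac12\Lambda\cdot\cA_{d\rho}\Lambda+\Lambda(Z)\,\pi^\mu\Lambda_\mu
 =\tfrac12Z(\rho)\left(g^{\mu\nu}+\frac{2Z^\mu Z^\nu}{|g(Z,Z)|}\right)
 \Lambda_\mu\Lambda_\nu ,
\end{equation}
and the right side is positive definite.

\subsection{Freedom in the gauge data}\label{sec:free}

The function $\zeta$ is prescribed on $\Gamma$ for all time. One should check
that it does not require advance knowledge of the radiation. The following
result does this. It is not used in the proof of the Theorem.

\begin{proposition}
Suppose the spacetime of a regular solution extends smoothly a little beyond
the interior. Let $F',\zeta'$ be any smooth functions with the same Taylor
series as $F,\zeta$ on the sphere $t=0$, $\rho=1$. Then for a short time the
same spacetime has coordinates, with the same initial slice, in which
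\eqref{eq:gauge} holds with $F',\zeta'$.
\end{proposition}

\begin{proof}
Write the old coordinates as functions $\phi^I$ of the new ones, and put
$\Phi^I_\nu=\partial_\nu\phi^I$. The new metric is
$g'_{\mu\nu}=g_{IJ}(\phi)\Phi^I_\mu\Phi^J_\nu$. The first gauge condition takes
the form $g'^{\sigma\nu}\partial_\sigma\Phi^I_\nu=f^I(t,z,\phi,\Phi)$, with
$f^I$ smooth. Treat $\Phi$ as independent, and add the equations
\[
 Z^\sigma\partial_\sigma\phi=\Phi(Z),\qquad
 Z^\sigma(\partial_\sigma\Phi_\nu-\partial_\nu\Phi_\sigma)=0 .
\]
Take the initial data of the identity map.

This system has the principal parts of \eqref{eq:g} and \eqref{eq:Lam}. The
symbol of \eqref{eq:Lam} has determinant proportional to
$\xi(Z)^2g'^{-1}(\xi,\xi)$. So the multiplicities are constant and the
boundaries are noncharacteristic. By \eqref{eq:pos} and the sign of the
determinant, there is one incoming mode for each $I$ on $\Gamma$. There are
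none at the holes.

Put $\Xi(X;Y)=g_{IJ}\Phi^I(X)\,\delta\Phi^J(Y)$. The linearization of the four
boundary conditions $g'_{\alpha\nu}Z^\nu=\zeta'_\alpha$ is
\[
 \Xi(X;Z)+\Xi(Z;X)=O(\delta\phi).
\]
Take first $X=Z$ and then $X\in T\Gamma$. These conditions are triangular, as
in \eqref{eq:tri}. By \eqref{eq:pos}, they are strictly dissipative when
$\delta\phi$, $\Xi(Z;\cdot)$ and the remaining components are given weights
$1,\epsilon,\epsilon^2$ with $\epsilon$ small. The compatibility conditions of
all orders hold, because the identity map solves the problem to infinite order
at the corner.

A quasilinear symmetric hyperbolic system of constant multiplicity, with
noncharacteristic boundary, strictly dissipative nonlinear boundary conditions
of the correct number and smooth compatible data, has a smooth solution for a
short time~\cite[Ch.~11]{BGS}. For this solution the Lie derivative of
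$\Phi-d\phi$ along $Z$ vanishes. Every integral curve of $Z$ can be followed
back to $t=0$ within the interior, so $\Phi=d\phi$.
\end{proof}

\section{Evolution}

\subsection{The grid and the discrete equations}

Triangulate the spatial interior by uniform subdivision of a fixed mesh of
smooth curved tetrahedra. The cells have diameter comparable to $h$, and are
straight in the coordinates of the coarse tetrahedron containing them. They
induce cells on the sphere $\rho=1$. Choose a time step $k$ with
$\mu h/2\le k\le\mu h$, where $\mu\le1$, such that $\kappa/k$ is an integer.

An interior element is a time step times a cell. In the exterior, cut the
strip $t\le\tau\le t+\kappa$ along the lines on which $t$ or $\tau$ is a
multiple of $k$. This gives squares, with triangles along $\Gamma$ and along
$\scri$. An exterior element is one of these polygons times a spherical cell.
There are $O(h^{-4})$ elements. The space $\cP$ consists of the functions that
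on each element are polynomials of total degree at most $p$ in its local
coordinates. No continuity is imposed.

A face on which $t$ or $\tau$ is constant is a \emph{past} or \emph{future}
face of its element. A face on a hole or on $\scri$ is an \emph{outflow} face.
All others, including those on $\Gamma$, are \emph{side} faces. Let $\xi$ be
the outward Euclidean unit conormal of an element $K$. Let $[U]$ be the trace
from $K$ minus the trace from its neighbour. At $t=0$ the neighbour's value is
the initial data. The scheme is
\begin{equation}\label{eq:scheme}
 \cN(U;w):=\sum_K\int_K w\cdot\big(\cA^\mu(U)\partial_\mu U-f(U)\big)
 +\sum_K\int_{\partial K}w\cdot\mathcal F=0\quad\text{for all }w\in\cP ,
\end{equation}
with the face terms
\[
\mathcal F=\begin{cases}
 -\cA_\xi(U)[U]&\text{on past faces},\\
 0&\text{on future and outflow faces, and for $g$ on $\Gamma$},\\
 [U]-\frac12\cA_\xi(U)[U]&\text{on side faces off $\Gamma$, and for $\psi$ on $\Gamma$},\\
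 (\Lambda(Z)-q)\,\pi&\text{for $\Lambda$ on $\Gamma$},\\
 V-V_\Gamma&\text{for $V$ on $\Gamma$}.
\end{cases}
\]
The measure is $dt\,d^3z$. All integrals in \eqref{eq:scheme} are evaluated
by fixed quadrature rules, exact to degree $2p+2$ in the local coordinates. We
identify $\cN(U)$ with an element of $\cP$ through the $L^2$ product.

By \eqref{eq:sys}, \eqref{eq:extr}, \eqref{eq:inj} and \eqref{eq:bc}, every
integrand vanishes at $\bar U$. Thus $\cN(\bar U)=0$.

\subsection{The energy estimate}\label{sec:energy}

Let $L(v,w)$ be the linearization of \eqref{eq:scheme} at $\bar U$, with exact
integrals. Its volume term is $w\cdot\cA^\mu(\bar U)\partial_\mu v$ plus a
bounded term without derivatives. The jumps of $\bar U$ vanish and $\bar U$
satisfies \eqref{eq:bc}. So the variations of $\cA_\xi$ and $\pi$ do not
appear in the face terms. Coefficients are now evaluated at $\bar U$.

For $v$ with components $\delta g,\delta\Lambda,\delta V,\delta\psi$, define
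\begin{align*}
 \tn{v}^2={}&\|v\|^2+\sum_{\rm side}\int|[v]|^2
 +\sum_{\rm other}\int[v]\cdot|\cA_\xi|\,[v]\\
 &+\int_\Gamma\big(|\delta g|^2+|\delta\Lambda|^2+|\delta V|^2\big).
\end{align*}
In the first sum, only $\delta\psi$ is counted on $\Gamma$. In the second,
$[v]=v$ on the boundary of $\cM$. The matrices $\cA_\xi$ in the second sum are
semidefinite, since $\xi$ or $-\xi$ is forward. The terms on $\scri$ give the
control of the waveform and of $V$ that was stated before the Theorem.

\begin{lemma}\label{lem:en}
There is a positive symmetric matrix field $G$, smooth in each region and
independent of $h$, such that $L(v,Gv)\ge c_0\tn{v}^2$ for all piecewise
smooth $v$, with $c_0>0$. It commutes with the $\cA^\mu$, and on $\psi$ it is
a scalar that is continuous across $\Gamma$.
\end{lemma}

\begin{proof}
Take $G=e^{-\gamma\tau}S$. Let $S$ be $1$ on $g$ and $\psi$, and $\epsilon^4$
on $V$. On $\Lambda$, let $S$ be a smooth positive matrix acting only on the
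indices $(\alpha,\beta)$, equal on $\Gamma$ to
$\sum_j\epsilon^j\Pi_j^T\Pi_j$. Then $G$ commutes with the $\cA^\mu$, and
\[
 \int_KGv\cdot\cA^\mu\partial_\mu v
 =\tfrac12\int_{\partial K}Gv\cdot\cA_\xi v
 -\tfrac12\int_Kv\cdot\partial_\mu(G\cA^\mu)v .
\]

Add the face terms of $L$, and combine the two sides of each face. A past or
future face gives $\frac12G[v]\cdot|\cA_\xi|[v]$, and so does an outflow face.
A side face gives $G[v]\cdot[v]$. This includes the $\psi$ block on $\Gamma$,
because its flux matrix is continuous there.

For the other fields on $\Gamma$, put
\[
 a_0=|\delta g|^2,\qquad a_j=|\Pi_j\delta\Lambda|^2\ \ (j=1,2,3),\qquad
 a_4=|\delta V|^2 .
\]
Omitting the weights, the metric contributes $\frac12Z(\rho)a_0$. By
\eqref{eq:pos}, the class $\Pi_j\delta\Lambda$ contributes at least
$c_1a_j-C|\Pi_j\delta q|^2$, with $c_1>0$. The field $V$ contributes
$\frac12a_4-\delta V\cdot\delta V_\Gamma$. By \eqref{eq:tri} and
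\eqref{eq:extr}, the $j$th contribution is in every case at least
$c_1a_j-C\sum_{i<j}a_i$, after adjusting $c_1$ and $C$. These constants do not
depend on $\epsilon$. The weighted sum is therefore at least
\[
 e^{-\gamma\tau}\sum_{j=0}^4(c_1-4C\epsilon)\,\epsilon^ja_j .
\]
Fix $\epsilon\le1$ so that $4C\epsilon<c_1$.

The volume integrand is
$e^{-\gamma\tau}\big(\frac12\gamma\,Sv\cdot\cA_{d\tau}v+O(|v|^2)\big)$, with a
remainder independent of $\gamma$. Since $\cA_{d\tau}>0$, it is positive
definite for large $\gamma$.
\end{proof}

The norm contains no trace of $\delta\psi$ on $\Gamma$, only its jump. The
estimate closes because neither $q$ nor $V_\Gamma$ involves $\psi$.

\subsection{Discrete stability}

The test function $Gv$ is not in $\cP$, so it must be projected. Put
$\|x\|_*^2=\|x\|^2+\sum_K\|x\|^2_{L^2(\partial K)}$. We shall use the inverse
inequalities
\begin{equation}\label{eq:inv}
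 h\|\partial v\|+h^{1/2}\|v\|_*+h^2\|v\|_\infty+h^3\|\partial v\|_\infty
 \le C\|v\| ,
\end{equation}
valid for piecewise polynomials of bounded degree. Derivatives are taken
element by element.

\begin{lemma}\label{lem:orth}
If $v\in\cP$ and $x$ is piecewise smooth and orthogonal to $\cP$, then
\[
 |L(v,x)|+|L(x,v)|\le C\tn{v}\,\|x\|_* .
\]
\end{lemma}

\begin{proof}
In local coordinates, freeze the coefficients of $\cA^\mu\partial_\mu$ on each
element. The frozen operator maps $\cP$ into itself, so its contribution is
orthogonal to $x$. The rest has coefficients $O(h)$. By \eqref{eq:inv}, the
volume part of $L(v,x)$ is at most $C\|v\|\|x\|$. Each face term contains $v$
only through a quantity controlled by $\tn v$.

For $L(x,v)$, integrate by parts and treat the volume term in the same way. A
face between an earlier and a later element leaves
$[v]\cdot\cA_\xi x^{\rm earlier}$. A side face between elements 1 and 2 leaves
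$\frac12[v]\cdot\cA_\xi(x_1+x_2)+[v]\cdot[x]$. The terms at $t=0$ cancel, and
the rest of the boundary off $\Gamma$ leaves $v\cdot\cA_\xi x$. The remaining
terms on $\Gamma$ involve $v$ only through
$\delta g,\delta\Lambda,\delta V$. All of these have the required bound.
\end{proof}

Given $v\in\cP$, put $w=\Pi_h(Gv)$ and $x=Gv-w$. On each element $G$ is a
constant matrix plus $O(h)$, so \eqref{eq:inv} gives
$\|x\|_*\le Ch^{1/2}\|v\|$. Hence $\tn w\le C\tn v$. The two lemmas give
\[
 L(v,w)=L(v,Gv)-L(v,x)\ge(c_0-Ch^{1/2})\tn v^2 .
\]
For a functional $R$ on $\cP$, let $\|R\|'=\sup_w|R(w)|/\tn w$, and note that
$\|R\|'\le\|R\|$. We have shown that for small $h$
\begin{equation}\label{eq:infsup}
 \tn v\le C\|Lv\|'\qquad(v\in\cP).
\end{equation}
In particular, $L$ is invertible on $\cP$.

\subsection{The nonlinear error}

Let $L_h$ be $L$ evaluated by quadrature. On each element, replace every
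coefficient by its linear Taylor polynomial, with error $O(h^2)$. If $v$ is
piecewise of degree at most $p+1$ and $w\in\cP$, the resulting integrals are
computed exactly. By \eqref{eq:inv},
\begin{equation}\label{eq:quad}
 |L_h(v,w)-L(v,w)|\le Ch\|v\|\|w\| .
\end{equation}

\subsubsection{Consistency}
The projection error $\eta=\Pi_h\bar U-\bar U$ satisfies
$\|\eta\|_\infty+h\|\partial\eta\|_\infty\le Ch^{p+1}$. Hence
$\|\eta\|_*\le Ch^{p+1/2}$, and Lemma~\ref{lem:orth} gives
$\|L\eta\|'\le Ch^{p+1/2}$.

By Taylor's theorem, $\eta$ is a piecewise polynomial of degree $p+1$ and size
$O(h^{p+1})$, plus a remainder $O(h^{p+2})$ with derivatives $O(h^{p+1})$.
With \eqref{eq:quad}, this gives $\|(L_h-L)\eta\|\le Ch^{p+1}$. The terms of
$\cN(\bar U+\eta)$ that are at least quadratic in $\eta$ have norm
$O(h^{2p+1})$. Since $\cN(\bar U)=0$,
\begin{equation}\label{eq:cons}
 \|\cN(\Pi_h\bar U)\|'\le Ch^{p+1/2}.
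\end{equation}

\subsubsection{Existence and convergence}
For $U\in\cB$, the inverse inequalities give
\[
 \|U-\bar U\|_\infty+h\|\partial(U-\bar U)\|_\infty\le Ch^{5/4}.
\]
So $U$ lies in the domain of the coefficient functions. The volume terms of
$\cN$ are linear in $\partial U$, and the face terms contain no derivatives.
By \eqref{eq:inv}, the Jacobian $D\cN(U)$ therefore differs from $L_h$ by at
most $Ch^{-1}h^{5/4}$ in operator norm. With \eqref{eq:quad},
\begin{equation}\label{eq:jac}
 \|(D\cN(U)-L)v\|\le Ch^{1/4}\|v\|\qquad(U\in\cB,\ v\in\cP).
\end{equation}
The ball $\cB$ is convex. Integrating \eqref{eq:jac} along a segment and using
\eqref{eq:infsup}, we obtain for small $h$
\begin{equation}\label{eq:stab}
 \tn{U-U'}\le C\|\cN(U)-\cN(U')\|'\qquad(U,U'\in\cB).
\end{equation}
This proves part (i) of the Theorem.

Now let $R\in\cP$ have $\|R\|=O(h^{p+1/2})$, and consider the map
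\[
 U\mapsto U-L^{-1}(\cN(U)-R).
\]
By \eqref{eq:infsup} and \eqref{eq:jac}, its Lipschitz constant on $\cB$ in
the norm $\|\cdot\|$ is $O(h^{1/4})$. By \eqref{eq:cons}, it moves the centre
of $\cB$ by $O(h^{p+1/2})$. This is much less than the radius, since
$p+\frac12\ge\frac72>\frac{13}4$. The map is thus a contraction of $\cB$ into
itself, and $\cN(U)=R$ has exactly one solution $U^R$ there. By
\eqref{eq:cons} and \eqref{eq:stab},
\begin{equation}\label{eq:UR}
 \tn{U^R-\Pi_h\bar U}\le Ch^{p+1/2}.
\end{equation}
Since $\tn\eta\le C\|\eta\|_*$, the case $R=0$ proves part (ii).

\subsection{Marching to null infinity}\label{sec:march}

A \emph{stage} is the set of elements in $ik\le t\le(i+1)k$,
$jk\le\tau\le(j+1)k$. For $j=i$ it consists of an interior slab and the shell
of exterior elements touching $\Gamma$. For $j>i$ it is one exterior shell.
Order the stages by $i$ and then by $j$. Future faces carry no term in
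\eqref{eq:scheme}, so the equations of a stage involve only that stage and
earlier ones.

\subsubsection{The iteration on one stage}
For the starting guess on an element, extend the polynomial of an adjacent
earlier element of the same region that lies over the same cell. On the first
stage, use the projection of the second order Taylor polynomial in $t$ at
$t=0$. Its coefficients are determined by the initial data and the field
equations, and we count them as input.

Let $\cD$ be the following part of the Jacobian at the starting guess. It
keeps the terms $\cA_{dt}\partial_t$ in the interior, and
$\cA_{dt}\partial_t+\cA_{d\tau}\partial_\tau$ in the exterior coordinates
$(t,\tau,y)$. It also keeps the terms on past faces and the exterior terms on
$\Gamma$, with the coefficients $\cA_\xi$ held fixed and the variations of all
neighbouring values set to zero. Thus $\cD$ acts element by element. Iterate
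\begin{equation}\label{eq:iter}
 U\leftarrow U-\cD^{-1}\cN(U)
\end{equation}
on the stage, until the $L^2$ norm of its residual is at most $h^{p+3/2}$.

\begin{lemma}\label{lem:it}
Let $\mu$ be small, and then $h$ small. Suppose that on each stage up to the
current one the values are within $h^{13/4}$ of $\Pi_h\bar U$ in $L^2$, and
that the same holds for the starting guess. Then \eqref{eq:iter} has Lipschitz
constant at most $\frac12$ on the ball of that radius in the current stage.
\end{lemma}

\begin{proof}
On an element $K$, let $\cD_0$ be $\cD$ with its coefficients and measure
frozen at their exact values at one point. Choose this point on $\scri$ if $K$
has a face there. We first show that $\cD_0$ is injective.

Suppose $\cD_0v=0$, and pair with $v$. As in Lemma~\ref{lem:en}, the result is
a sum of nonnegative face integrals, so each of them vanishes. Every element
has a face on which $\tau$ is constant, and there $v=0$ because
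$\cA_{d\tau}>0$. Also $\cA_\xi v=0$ on past faces, and $v=0$ on the face on
$\Gamma$ of an exterior element. Hence all face terms of $\cD_0v$ vanish. The
volume term is itself a polynomial of degree at most $p$, so it vanishes
pointwise. As $\cA_{d\tau}$ is invertible, this equation determines all
$\tau$-derivatives of $v$ from its values on the face. Therefore $v=0$.

Rescale $t$ and $\tau$ by $k$, and the cell to unit size. The operators
$k\cD_0$ then lie in a compact set of invertible matrices that does not depend
on $\mu$. Thus $\|\cD_0^{-1}\|\le C_0k$, with $C_0$ independent of $\mu$.

The terms of $L$ within the stage that are left out of $\cD$ are of two kinds.
Derivatives along the cell, side face terms within one region, and terms
without derivatives have norm $O(h^{-1})$. Terms that couple the two sides of
$\Gamma$ contain one interior and one exterior trace, and have norm
$O(h^{-1/2}k^{-1/2})$. Their total is at most $C_1(hk)^{-1/2}$, with $C_1$
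independent of $\mu$.

For fixed $\mu$, freezing the coefficients changes $\cD$ by $O(1)$. The
argument for \eqref{eq:jac} shows that the stage Jacobian differs from that of
$L$ by $O(h^{1/4})$. Consequently
\[
 \|I-\cD^{-1}D\cN\|\le C_0C_1\mu^{1/2}+O(h),
\]
which is at most $\frac12$ for small $\mu$ and $h$.
\end{proof}

\subsubsection{The operation count}
We argue by induction over the stages. Suppose the stages already computed
meet the stopping criterion and lie in the balls of Lemma~\ref{lem:it}. Let
$R$ be their residual, extended by zero. There are $O(h^{-2})$ stages, so
$\|R\|\le Ch^{p+1/2}$, with $C$ independent of the current stage.

By Lemma~\ref{lem:it}, the equations of each stage have at most one solution
in its ball, given the earlier values and the residual. Applying this stage by
stage shows that the computed values agree with $U^R$. They therefore obey
\eqref{eq:UR}, and errors do not accumulate beyond that bound.

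Extension of polynomials to an adjacent element is bounded in $L^2$, and it
reproduces $\bar U$ up to $O(h^{p+1})$. So the starting guess on the next
stage is within $O(h^{7/2})$ of $U^R$. The same is true on the first stage,
where the Taylor error is $O(h^3)$ on a set of volume $O(h)$.

On the new stage, $U^R$ is a fixed point of \eqref{eq:iter}. By
Lemma~\ref{lem:it}, the iterates stay in the ball and their distance to $U^R$
is at least halved at each step. The residual is at most $Ch^{-1}$ times this
distance, so the iteration stops after $O(\log h^{-1})$ steps. This completes
the induction.

Each step costs $O(1)$ per element, and there are $O(h^{-4})$ elements. The
final result is $U^R$ for its total residual $R$, so it satisfies
\eqref{eq:err}. This proves part (iii).

\subsection{The waveform in a Bondi frame}

The Theorem gives $\lim r\Psi_4$ in the frame carried out from the
world-tube. On $\scri$, the last of Eqs.~\eqref{eq:str} reduces to
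$d\hat\theta^A=\beta\wedge\hat\theta^A-\alpha^A{}_B\wedge\hat\theta^B$, and
$\hat n$ is tangent to the generators. The conformal factor $\varpi$ and the
time $u_B$ of a Bondi frame therefore satisfy
\[
 \hat n(\log\varpi)=-\beta(\hat n),\qquad \hat n(u_B)=2\varpi ,
\]
and its dyad is rotated by the integral of $\alpha(\hat n)$. The inertial
waveform is $\varpi^{-3}\lim r\Psi_4$ in the rotated dyad. The news is, up to
a constant factor, its integral with respect to $u_B$.

These are ordinary differential equations along the generators, with
coefficients that are smooth functions of $V$ and $\lim r\Psi_4$. By
\eqref{eq:err} and the inverse inequality on the three-dimensional faces,
those values have uniform error $O(h^{p-1})$. Suppose the Bondi frame and the
news are given on the initial cut. A Runge-Kutta integration of order $p-1$
with step $k$ then gives the Bondi time, the inertial waveform and the news on
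each generator with uniform error $O(h^{p-1})$, by Gronwall's inequality.

\subsection{Status of the algorithm}

The algorithm has not been implemented, and we report no numerical tests. The
Theorem concerns a given smooth solution on a finite time interval. Its
constants may grow with $T$, so it does not exclude slow growth of constraint
violations in long runs. It assumes a smooth null infinity and the absence of
exterior caustics. The restriction $p\ge3$ comes from the use of inverse
inequalities for the nonlinear terms.

The result applies to the formulation given here, with 84 real unknowns inside
the world-tube and 50 outside. It does not decide whether existing codes in
Bondi metric variables converge at their design order. It does show that the
loss of order found in~\cite{GBHPZ} is not inherent in matching spacelike
slices to null cones, even for the full equations in strong fields.

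\begin{thebibliography}{99}

\bibitem{B98} N.~T. Bishop, R. Gomez, L. Lehner, B. Szilagyi, J. Winicour and
R.~A. Isaacson, Cauchy-characteristic matching, arXiv:gr-qc/9801070 (1998).

\bibitem{Win} J. Winicour, Characteristic evolution and matching, Living Rev.
Relativ. 15, 2 (2012).

\bibitem{Ma} S. Ma et al., Fully relativistic three-dimensional
Cauchy-characteristic matching for physical degrees of freedom, Phys. Rev. D
109, 124027 (2024).

\bibitem{ZNB} A. Zengino\u{g}lu, A. N\"utzi and S. Bernuzzi, Hyperboloidal
evolution of the Einstein equations at null infinity for gravitational-wave
extraction and matching, arXiv:2611.41779 (2026).

\bibitem{GHZ} T. Giannakopoulos, D. Hilditch and M. Zilh\~ao, Hyperbolicity of
general relativity in Bondi-like gauges, arXiv:2007.06419 (2020).

\bibitem{GBHPZ} T. Giannakopoulos, N.~T. Bishop, D. Hilditch, D. Pollney and
M. Zilh\~ao, Numerical convergence of model Cauchy-characteristic extraction
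and matching, arXiv:2306.13010 (2023).

\bibitem{Gun} C. Gundlach, Simulations of gravitational collapse in null
coordinates: III. Hyperbolicity, arXiv:2404.16720 (2024).

\bibitem{San} J.~E. Santos, Symmetric hyperbolicity for Bondi--Sachs
cone--worldtube evolution, arXiv:2612.00157 (2026).

\bibitem{DR} M. Dwivedi and A. Rupp, A convergent hybridizable discontinuous
Galerkin method for Einstein--scalar equations, arXiv:2604.04613 (2026).

\bibitem{F81} H. Friedrich, Proc. R. Soc. Lond. A 375, 169 (1981); 378, 401
(1981).

\bibitem{F96} H. Friedrich, Hyperbolic reductions for Einstein's equations,
Class. Quantum Grav. 13, 1451 (1996).

\bibitem{ACY} A. Anderson, Y. Choquet-Bruhat and J.~W. York, Einstein-Bianchi
hyperbolic system for general relativity, Topol. Methods Nonlinear Anal. 10,
353 (1997).

\bibitem{NU} E.~T. Newman and T.~W.~J. Unti, Behavior of asymptotically flat
empty spaces, J. Math. Phys. 3, 891 (1962).

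\bibitem{Rip} J.~L. Ripley, A symmetric hyperbolic formulation of the vacuum
Einstein equations in affine-null coordinates, arXiv:2104.09972 (2021).

\bibitem{ZHV} P. Zhao, D. Hilditch and J.~A. Valiente Kroon, The conformal
Einstein field equations and the local extension of future null infinity,
arXiv:2104.14948 (2021).

\bibitem{KRSW} H.-O. Kreiss, O. Reula, O. Sarbach and J. Winicour, Class.
Quantum Grav. 24, 5973 (2007); Commun. Math. Phys. 289, 1099 (2009).

\bibitem{JNP} C. Johnson, U. N\"avert and J. Pitk\"aranta, Finite element
methods for linear hyperbolic problems, Comput. Methods Appl. Mech. Engrg. 45,
285 (1984).

\bibitem{JP} C. Johnson and J. Pitk\"aranta, An analysis of the discontinuous
Galerkin method for a scalar hyperbolic equation, Math. Comp. 46, 1 (1986).

\bibitem{AM} B. Ayuso and L.~D. Marini, Discontinuous Galerkin methods for
advection-diffusion-reaction problems, SIAM J. Numer. Anal. 47, 1391 (2009).

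\bibitem{Kel} H.~B. Keller, Approximation methods for nonlinear problems with
application to two-point boundary value problems, Math. Comp. 29, 464 (1975).

\bibitem{GWI} R. G\'omez, J. Winicour and R. Isaacson, Evolution of scalar
fields from characteristic data, J. Comput. Phys. 98, 11 (1992).

\bibitem{FR} R.~S. Falk and G.~R. Richter, Explicit finite element methods for
symmetric hyperbolic equations, SIAM J. Numer. Anal. 36, 935 (1999).

\bibitem{Pen} R. Penrose, Zero rest-mass fields including gravitation:
asymptotic behaviour, Proc. R. Soc. Lond. A 284, 159 (1965).

\bibitem{BGS} S. Benzoni-Gavage and D. Serre, \emph{Multi-dimensional
Hyperbolic Partial Differential Equations}, Oxford University Press (2007).

\end{thebibliography}
\end{document}
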